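\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\def\H{\mathcal{H}}
\def\Ri{\mathcal{R}}
\def\Zc{\mathcal{Z}}
\def\q{\mathbf{q}}
\def\si{\sigma}
\def\om{\omega}
\def\ka{\kappa}
\def\la{\lambda}
\def\lev{\mathbf{a}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Fa{F^{\mathrm{aff}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Exponents and unitarity]{Exponents and unitarity for affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Let $\H$ denote an affine Hecke algebra with positive labels, equipped with its standard $*$-operation. Its tempered dual is well understood. Casselman's criterion recognizes a tempered module by linear inequalities on its exponents \cite{O}, and the $R$-groups of Delorme and Opdam \cite{DO} reduce the classification of the irreducible tempered modules to the discrete series. The unitary dual is much harder. It is also the object needed for $p$-adic groups, since the passage to Hecke algebra modules preserves unitarity for the Iwahori block \cite{BM1}, \cite{BM2} and for a large class of types \cite{C2}.

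For $GL_n$ the exponents control unitarity as well. Bernstein \cite{Be} proved that an irreducible Hermitian representation is unitary if and only if its highest derivative, suitably shifted, is unitary and the central exponents of its other derivatives satisfy certain inequalities. His proof rests on the mirabolic subgroup, which is special to type $\mathrm{A}$.

In this article we prove a criterion of this kind for every root datum, with unequal labels allowed. By a \emph{$K$-type} we mean an irreducible representation $\si$ of a finite parabolic subalgebra $\H_I\subset\H$. If $x$ is a translation centralizing $W_I$, then $N_x$ acts on the multiplicity space $V_\si$ of $\si$ in a module $V$. Its eigenvalues are values of exponents of $V$, and they can be read off from the character of $V$. We attach to $(\si,x)$ a number $\ka(\si,x)$, computed from the values of Weyl group characters on reflections. We also single out a class of \emph{distinguished} $K$-types. For $GL_n$ these are the sign characters of the Young subgroups, and the spaces $V_\si$ are then the iterated Bernstein--Zelevinsky derivatives.

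Our main result is Theorem \ref{thm:main}. It says that a nondegenerate invariant Hermitian form on $V$ is positive definite if and only if two conditions hold for each distinguished $\si$. The eigenvalues of $N_x$ on $V_\si$ must lie in the closed disc of radius $\q^{\ka(\si,x)/2}$, and the form must be positive on the eigenvectors whose eigenvalue lies on the boundary. The substance of the theorem is that these conditions are sufficient. This follows from an index formula, Theorem \ref{thm:index}. At the first $K$-type where positivity can fail, and provided that the boundary eigenvectors are positive, the number of negative directions \emph{equals} the number of eigenvalues outside the disc.

As a consequence we obtain a condition on the character alone which implies that a Hermitian module is both unitary and irreducible (Corollary \ref{cor:char}). In type $\mathrm{A}$ this condition describes the whole unitary dual (Proposition \ref{prop:A}). In the other types our results fall short of a classification: the signs on the boundary eigenvectors remain to be found, and Subsection \ref{sub:final} shows that they cannot be ignored.

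Several related results are known. For $I=\emptyset$ and equal labels our inequality is the familiar boundedness of the matrix coefficients of a unitary representation. The Dirac inequality \cite{BCT} is another necessary condition which relates $K$-types to the central character. Barbasch \cite{Ba} showed that a small set of Weyl group types detects the unitarity of spherical modules in the classical types. Ciubotaru \cite{C1} recently showed that for generic spherical modules with equal labels, the reflection representation and its symmetric square suffice. For those modules these results are sharper than ours, which applies to all finite dimensional Hermitian modules. An approach to general signatures through Jantzen filtrations is developed in \cite{BC}.

The proof uses neither intertwining operators nor a deformation of the module. We factor $x$ into the elementary conjugations of Howlett \cite{Ho} and Deodhar \cite{De}. Each factor, suitably normalized, preserves the Hermitian form up to an error supported on $K$-types with a larger $\lev$-invariant. This step relies on a monotonicity theorem of Geck and Iancu \cite{GI}. A descending induction then makes $N_x$ a contraction for an indefinite form, and we apply an inertia argument in the manner of Stein \cite{St} and Ostrowski and Schneider \cite{OS}.

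\section{Affine Hecke algebras}
We use the notation of \cite{DO}. Let $\Ri=(X,Y,R_0,R_0^\vee,F_0)$ be a based root datum. The group $W=W_0\ltimes X$ acts on $\mathfrak{a}^*=X\otimes\mathbb{R}$ and on the system $R=R_0^\vee\times\Z$ of affine roots. The set of simple affine roots is $\Fa$. For $w\in W$ put
\[
\operatorname{Inv}(w)=R_+\cap w^{-1}R_-,\qquad l(w)=|\operatorname{Inv}(w)|.
\]
Fix $\q>1$ and labels $q(s)=\q^{f_s}$, where the real numbers $f_s$ are constant on $W$-conjugacy classes of simple reflections. Then $f_t$ is defined for every reflection $t\in W$. The algebra $\H$ has a basis $N_w$ ($w\in W$), with $N_uN_v=N_{uv}$ when the lengths add, and
\[
(N_s-q(s)^{1/2})(N_s+q(s)^{-1/2})=0 .
\]
The $*$-operation is given by $N_w^*=N_{w^{-1}}$. We assume that $f_s\neq0$ for all $s$. Labels equal to $1$ are discussed in Subsection \ref{sub:final}.

All modules will be finite dimensional. A \emph{Hermitian module} is a module $V$ with a nondegenerate Hermitian form $h$ such that $h(bu,v)=h(u,b^*v)$ for all $b\in\H$. A module is \emph{unitary} if it admits such a form which is positive definite.

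\subsection{$K$-types}
Call $I\subset\Fa$ \emph{spherical} if the group $W_I$ generated by the corresponding reflections is finite. Let $R_I$ be its root system, $w_I$ its longest element and $A^I\subset\mathfrak{a}^*$ its affine space of fixed points. The span $\H_I$ of the $N_w$ with $w\in W_I$ is a finite dimensional $C^*$-algebra. Deforming the labels to $1$ identifies its irreducible representations with those of $W_I$. This identification respects restriction multiplicities and isomorphisms of labelled diagrams \cite{GP}.

\begin{dfn}
A $K$-type is a pair $\si=(I,E)$, with $I$ spherical and $E$ an irreducible representation of $W_I$. For a module $V$ we put $V_\si=\Hom_{\H_I}(E,V)$, and we denote the isotypic component by $V(\si)=E\otimes V_\si\subset V$.
\end{dfn}
There are finitely many $K$-types. If $V$ is Hermitian, then for fixed $I$ the spaces $V(I,E)$ are mutually orthogonal. The form on $V(\si)$ is the tensor product of an invariant inner product on $E$ with a nondegenerate Hermitian form $h_\si$ on $V_\si$.

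If $E$ is an irreducible representation of a finite reflection subgroup $W'\subset W$, we put
\begin{equation}\label{eq:omega}
\om(E)=\sum_{t}f_t\,\frac{\tr(t,E)}{\dim E},
\end{equation}
where $t$ runs over the reflections of $W'$. This is the scalar by which the central element $\sum_tf_t\,t$ acts on $E$. The next lemma is well known (see \cite[Section 9.2]{GP}).

\begin{lem}\label{lem:twist}
The central element $N_{w_I}^2$ of $\H_I$ acts on $E$ by $\q^{\om(E)}$.
\end{lem}
\begin{proof}
Since $N_{w_I}$ is self-adjoint and invertible, its square acts by a positive scalar. We have $\det(N_s,E)^2=\q^{f_s\tr(s,E)}$. The letters of a reduced word for $w_I$ correspond bijectively to the reflections of $W_I$, each letter being conjugate to the corresponding reflection. Now take determinants.
\end{proof}

\subsection{Exponents on a $K$-type}\label{sub:exp}
Let $X^I\subset X$ be the lattice of translations which fix every affine root in $I$. For $x\in X^I$ and a simple reflection $s\in W_I$ we have $xs=sx$ and $l(xs)=l(x)+1$. Hence $N_x$ commutes with $\H_I$ and acts on $V_\si$.

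The element $N_x$ is conjugate in $\H^\times$ to the Bernstein element $\theta_{x^+}$, where $x^+$ is the dominant element of $W_0x$. So its eigenvalues on $V_\si$ are values at $x^+$ of weights of $V$. If $e_\si\in\H_I$ is the central idempotent of $E$, then
\[
\tr(N_x^k,V_\si)=(\dim E)^{-1}\tr(e_\si N_x^k,V)\qquad(k\geq0).
\]
Thus these eigenvalues and their algebraic multiplicities depend only on the character of $V$.

\section{The groupoid of $K$-types}
A \emph{morphism} from $(I,E)$ to $(I',E')$ is an element $w\in W$ such that $w(I)=I'$ and such that conjugation by $w$ carries $E$ to $E'$. Two $K$-types joined by a morphism are called \emph{associate}. If $w:\si\to\si'$ is a morphism, then $N_wN_sN_w^{-1}=N_{wsw^{-1}}$ for the simple reflections $s\in W_I$. Therefore $N_wV(\si)=V(\si')$. Each $x\in X^I$ is a morphism from $\si$ to itself.

\subsection{Distinguished $K$-types}
Let $W'\subset W''$ be finite reflection subgroups of $W$, and let $E$ be an irreducible representation of $W'$. A constituent $F$ of $\Ind_{W'}^{W''}E$ is \emph{maximal over $E$} if $\om(F)$ is maximal among all the constituents. For such an $F$ we put
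\begin{equation}\label{eq:e}
e(W'',E)=\om(F)-\om(E).
\end{equation}

\begin{lem}\label{lem:epos}
If $I\subsetneq J$ are spherical, then $e(W_J,E)>0$ for every $K$-type $(I,E)$.
\end{lem}
\begin{proof}
Let $C=\sum f_t\,t$, summed over the reflections of $W_J$. For $0\neq v\in E$ we have in the induced representation
\[
C(1\otimes v)=\om(E)(1\otimes v)+\sum_{t\notin W_I}f_t\,t\otimes v .
\]
Choose a point $p$ whose stabilizer in $W_J$ is $W_I$. A reflection $t\notin W_I$ is determined by the pair $p\neq t(p)$, so these reflections lie in distinct nontrivial cosets of $W_I$. The last sum is therefore nonzero and orthogonal to $1\otimes v$. Since $C$ is self-adjoint, its largest eigenvalue exceeds $\om(E)$.
\end{proof}

\begin{dfn}
A $K$-type $(J,F)$ is distinguished if there is no $K$-type $(I,E)$ with $I\subsetneq J$ such that $F$ is maximal over $E$.
\end{dfn}
The $K$-type with $J=\emptyset$ is distinguished. The name is borrowed from the Bala--Carter theory of nilpotent orbits. The following proposition organizes the induction.

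\begin{prop}\label{prop:level}
There is a function $\lev$ from the set of $K$-types to $\Z_{\geq0}$, called the level, with the following properties.
\begin{enumerate}
\item[(i)] Associate $K$-types have the same level.
\item[(ii)] If $I\subset J$ are spherical and $F$ is a constituent of $\Ind_{W_I}^{W_J}E$, then $\lev(J,F)\geq\lev(I,E)$. Equality holds if and only if $F$ is maximal over $E$.
\end{enumerate}
\end{prop}
\begin{proof}
Maximality depends only on the signs of finitely many linear forms in $f=(f_s)$, and these forms have rational coefficients. So we may replace $f$ by a $W$-invariant integer valued function for which these forms and the $f_s$ themselves have the same signs. Tensoring all $K$-types with the character $s\mapsto f_s/|f_s|$ replaces $f$ by $|f|$ in (\ref{eq:omega}). Hence we may assume that the $f_s$ are positive integers.

Let $\lev(I,E)=\lev_E$ be Lusztig's $\lev$-invariant for the weight function $f$, normalized to vanish on the trivial representation. Then (i) is clear. We use three known facts, which hold for every finite Coxeter group with positive integer weights. In them $F$ and $F'$ denote constituents of $\Ind_{W_I}^{W_J}E$.
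\begin{enumerate}
\item[(a)] We have $\lev_F\geq\lev_E$, with equality for at least one $F$ (see \cite[Section 3]{G}).
\item[(b)] We have $\om(F)=\lev_{F\otimes\sgn}-\lev_F$ (see \cite[Section 2]{GI}).
\item[(c)] If $\lev_{F'}=\lev_E$, then $\lev_{F\otimes\sgn}\leq\lev_{F'\otimes\sgn}$.
\end{enumerate}
For (c), the definition of the preorder $\preceq$ in \cite{G}, \cite{GI} gives $F'\otimes\sgn\preceq F\otimes\sgn$, and it is proved in \cite{GI} that $M\preceq M'$ implies $\lev_{M'}\leq\lev_M$.

By (b) and (c), every $F'$ with $\lev_{F'}=\lev_E$ satisfies
\[
\om(F')-\om(F)\geq\lev_F-\lev_E\geq0
\]
for all $F$. So such an $F'$ is maximal. By (a) such an $F'$ exists, and the same inequality shows that $\lev_F=\lev_E$ whenever $F$ is maximal.
\end{proof}

\begin{cor}\label{cor:dist}
For every $K$-type $(J,F)$ there is a distinguished $K$-type $(I,E)$ of the same level such that $I\subset J$ and $E$ occurs in the restriction of $F$.
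\end{cor}
\begin{proof}
Use induction on $|J|$ and Proposition \ref{prop:level}(ii).
\end{proof}

\subsection{The bound $\ka$}
Let $w$ be a morphism with source $\si=(I,E)$. Put
\[
\Zc(I,w)=\{A^I\cap a^{-1}(0)\mid a\in\operatorname{Inv}(w)\}.
\]
By Lemma \ref{lem:fact} in the Appendix, this is a finite set of hyperplanes of $A^I$. For $Z\in\Zc(I,w)$ let $W_Z\supset W_I$ be the finite group generated by the reflections which fix $Z$ pointwise.

\begin{dfn}
We put
\begin{equation}\label{eq:kappa}
\ka(\si,w)=\sum_{Z\in\Zc(I,w)}e(W_Z,E).
\end{equation}
\end{dfn}
Write $w=\gamma d_n\cdots d_1$ as in Lemma \ref{lem:fact}, with $d_j=w_{J_j}w_{I_{j-1}}$. Let $(I_j,E_j)$ be the image of $\si$ under $d_j\cdots d_1$. By the second part of that lemma,
\begin{equation}\label{eq:kappa2}
\ka(\si,w)=\sum_{j=1}^ne(W_{J_j},E_{j-1}).
\end{equation}
It follows that $\ka$ is additive for compositions of morphisms in which the lengths add. By Lemma \ref{lem:epos} we have $\ka(\si,w)>0$ whenever $l(w)>0$. For $I=\emptyset$ and labels $q(s)>1$ we get $\q^{\ka(\si,w)}=q(w)$.

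\section{The contraction property}
\begin{thm}\label{thm:contr}
Let $(V,h)$ be a Hermitian module and let $\si$ be a $K$-type. Assume that $h$ is positive definite on $V(\tau)$ for every $K$-type $\tau$ with $\lev(\tau)>\lev(\si)$. Then for every morphism $w$ with source $\si$,
\begin{equation}\label{eq:contr}
h(N_wv,N_wv)\leq\q^{\ka(\si,w)}h(v,v)\qquad(v\in V(\si)).
\end{equation}
\end{thm}
No assumption is made on the sign of $h$ on $V(\si)$, and both sides of (\ref{eq:contr}) may be negative.

\begin{proof}
Let $\si=(I,E)$. First let $w=d=w_Jw_I$ be an elementary conjugation. We have $N_{w_J}=N_dN_{w_I}$, and $N_{w_J}^2$ is central in $\H_J$. Hence
\begin{equation}\label{eq:dd}
N_d^*N_d=N_{w_I}^{-1}N_{w_J}^2N_{w_I}^{-1}=N_{w_J}^2N_{w_I}^{-2}.
\end{equation}
Write $v=\sum_Fv_F$ with $v_F\in V(J,F)$. The $v_F$ are mutually orthogonal and lie in $V(\si)$, so only constituents $F$ of $\Ind_{W_I}^{W_J}E$ occur. Put $e=e(W_J,E)$. By (\ref{eq:dd}) and Lemma \ref{lem:twist},
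\begin{equation}\label{eq:defect}
\q^eh(v,v)-h(N_dv,N_dv)=\sum_F\bigl(\q^e-\q^{\om(F)-\om(E)}\bigr)\,h(v_F,v_F).
\end{equation}
If $F$ is maximal over $E$, its coefficient is zero. Otherwise the coefficient is positive, and $\lev(J,F)>\lev(\si)$ by Proposition \ref{prop:level}, so that $h(v_F,v_F)\geq0$. This proves (\ref{eq:contr}) for $d$.

In general write $w=\gamma d_n\cdots d_1$ as in Lemma \ref{lem:fact}. Then $N_w=N_\gamma N_{d_n}\cdots N_{d_1}$, and $N_\gamma$ preserves $h$. The $K$-types $(I_j,E_j)$ all have level $\lev(\si)$, so the first step applies to each $d_j$. Chaining the $n$ inequalities and using (\ref{eq:kappa2}) gives the result.
\end{proof}

\section{The unitarity theorem}
We need the following inertia lemma, which is in the spirit of \cite{St} and \cite{OS}. We write $n_-(h)$ for the negative index of a Hermitian form $h$.

\begin{lem}\label{lem:inertia}
Let $h$ be a nondegenerate Hermitian form on a finite dimensional space $U$. Let $A\in GL(U)$ satisfy $h(Au,Au)\leq h(u,u)$ for all $u$. Denote by $U_<$, $U_=$ and $U_>$ the sums of the generalized eigenspaces of $A$ for the eigenvalues of modulus $<1$, $=1$ and $>1$.
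\begin{enumerate}
\item[(i)] We have $\dim U_>\leq n_-(h)\leq\dim U_>+\dim U_=$.
\item[(ii)] If $h(u,u)>0$ for every eigenvector $u\in U_=$, then $A$ is diagonalizable on $U_=$ and $n_-(h)=\dim U_>$.
\end{enumerate}
\end{lem}
\begin{proof}
For $u\in U_<$ we have $h(u,u)\geq h(A^ku,A^ku)$, which tends to $0$ as $k\to\infty$. For $u\in U_>$ we have $h(u,u)\leq h(A^{-k}u,A^{-k}u)$, which also tends to $0$. So $U_<$ meets every negative definite subspace trivially, and $U_>$ meets every positive definite subspace trivially. As $h$ is nondegenerate, this gives (i).

The form $D(u,v)=h(u,v)-h(Au,Av)$ is positive semidefinite. Let $Au=\mu u$ with $u\neq0$ and $|\mu|=1$. Then $D(u,u)=0$, hence $D(u,v)=0$ for all $v$. In other words $h(u,v)=h(\mu u,Av)$, so $u^\perp$ is $A$-stable. Under the hypothesis of (ii) we have $U=\C u\oplus u^\perp$, and $u^\perp$ satisfies the same hypothesis. Repeating this we split off all of $U_=$ as an orthogonal sum of positive lines. Now apply (i) to the complement.
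\end{proof}

\begin{dfn}
Let $\si=(I,E)$ and $x\in X^I$. An eigenvalue $\mu$ of $N_x$ on $V_\si$ is critical if $|\mu|=\q^{\ka(\si,x)/2}$, and supercritical if $|\mu|>\q^{\ka(\si,x)/2}$. We denote their numbers, counted with algebraic multiplicity, by $m_=(V,\si,x)$ and $m_>(V,\si,x)$. An eigenvector with a critical eigenvalue is called a critical vector.
\end{dfn}
By Subsection \ref{sub:exp}, the numbers $m_=$ and $m_>$ depend only on the character of $V$.

\begin{thm}\label{thm:index}
Let $(V,h)$ be a Hermitian module, let $\si=(I,E)$ be a $K$-type and let $x\in X^I$. Assume that $h$ is positive definite on all $K$-types of level greater than $\lev(\si)$. Then
\[
m_>(V,\si,x)\leq n_-(h_\si)\leq m_>(V,\si,x)+m_=(V,\si,x).
\]
If moreover $h_\si(u,u)>0$ for all critical vectors $u$, then $n_-(h_\si)=m_>(V,\si,x)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:contr}, the operator $A=\q^{-\ka(\si,x)/2}N_x$ on $(V_\si,h_\si)$ satisfies the hypothesis of Lemma \ref{lem:inertia}.
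\end{proof}

Now fix a set $\Sigma$ of representatives for the association classes of distinguished $K$-types. For each $\si=(I,E)\in\Sigma$ choose any $x_\si\in X^I$.

\begin{thm}\label{thm:main}
Let $(V,h)$ be a Hermitian module. The form $h$ is positive definite if and only if the following conditions hold for every $\si\in\Sigma$.
\begin{enumerate}
\item[(i)] Every eigenvalue of $N_{x_\si}$ on $V_\si$ has modulus at most $\q^{\ka(\si,x_\si)/2}$.
\item[(ii)] We have $h_\si(u,u)>0$ for every critical vector $u\in V_\si$ of $N_{x_\si}$.
\end{enumerate}
In that case the bound in \textup{(i)} holds for all $K$-types $(I,E)$ and all $x\in X^I$.
\end{thm}
\begin{proof}
If $h$ is positive definite then (ii) is trivial, while (i) and the last assertion follow from Theorem \ref{thm:contr}.

Conversely, assume (i) and (ii). We prove by descending induction on $k$ that $h$ is positive definite on every $K$-type of level $k$. This is vacuous for large $k$. Assume that it holds for all levels greater than $k$.

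If $\si\in\Sigma$ has level $k$, then $n_-(h_\si)=0$ by Theorem \ref{thm:index}. Since $h_\si$ is nondegenerate, it is positive definite.

Next let $\si'$ be any distinguished $K$-type of level $k$. Choose a morphism $w:\si'\to\si$ with $\si\in\Sigma$. For $0\neq v\in V(\si')$, Theorem \ref{thm:contr} gives
\[
\q^{\ka(\si',w)}h(v,v)\geq h(N_wv,N_wv)>0 .
\]

Finally let $\tau=(J,F)$ be any $K$-type of level $k$. By Corollary \ref{cor:dist} there is a distinguished $\si'=(I,E)$ of level $k$ with $I\subset J$ and $E\subset F$. The subspace $E\otimes V_\tau$ of $V(\tau)=F\otimes V_\tau$ lies in $V(\si')$. Hence $h_\tau$ is positive definite.

This completes the induction. The isotypic component for $I=\emptyset$ is all of $V$, so $h$ is positive definite.
\end{proof}

We say that $(I,E)$ is a $K$-type \emph{at a vertex} if $I$ is a maximal spherical subset. In that case $X^I$ consists of elements of length zero, and the two conditions together say that $h_\si$ is positive definite. For every other $I$ we may and will choose $x_\si$ of positive length. Put
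\[
m_>(V)=\sum_{\si\in\Sigma}m_>(V,\si,x_\si),\qquad m_=(V)=\sum_{\si\in\Sigma}m_=(V,\si,x_\si).
\]
These are additive functions of the character of $V$.

\begin{cor}\label{cor:char}
Let $V\neq0$ be a Hermitian module.
\begin{enumerate}
\item[(i)] If $V$ is unitary, then $m_>(V)=0$ and $V$ has length at most $m_=(V)$. The algebra $\End_\H(V)$ acts faithfully on the span of the critical vectors in $\bigoplus_{\si\in\Sigma}V_\si$.
\item[(ii)] If $m_>(V)=0$ and $m_=(V)\leq1$, then $V$ is unitary and irreducible.
\end{enumerate}
\end{cor}
\begin{proof}
We begin with an observation about any nonzero Hermitian module $(V,h)$ with $m_>(V)=0$. By Corollary \ref{cor:dist}, the largest level of a $K$-type occurring in $V$ is attained by some $\si\in\Sigma$ with $V_\si\neq0$. Theorem \ref{thm:contr} applies at $\si$ to both $h$ and $-h$, so $\q^{-\ka(\si,x_\si)/2}N_{x_\si}$ preserves $h_\si$. Its determinant therefore has modulus $1$. As there are no supercritical eigenvalues, all eigenvalues on $V_\si$ are critical.

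(i) We have $m_>(V)=0$ by Theorem \ref{thm:main}. The module $V$ is semisimple, and by the observation each of its irreducible summands has a critical vector. Both remaining claims follow.

(ii) By the observation $\dim V_\si=1$, and there are no other critical vectors. After replacing $h$ by $-h$ if necessary, $h_\si$ is positive. Then $h$ is positive definite by Theorem \ref{thm:main}, and $V$ is irreducible by (i).
\end{proof}

For tempered modules the critical vectors are easy to locate, and this relates our results to the $R$-group.

\begin{cor}\label{cor:R}
Let $\pi(\xi)$ be the module attached to a tempered standard induction datum, with $R$-group $\mathfrak{R}_\xi$ and $2$-cocycle $\gamma_\xi$ as in \cite{DO}. Then ${}^{\gamma_\xi}\C[\mathfrak{R}_\xi]$ acts faithfully on the sum of the spaces $\pi(\xi)_\si$, where $\si$ runs over the distinguished $K$-types at vertices. In particular every irreducible tempered module contains such a $K$-type.
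\end{cor}
\begin{proof}
The module $\pi(\xi)$ is unitary, its commutant is ${}^{\gamma_\xi}\C[\mathfrak{R}_\xi]$, and every irreducible tempered module is a summand of some $\pi(\xi)$ (see \cite{DO}). By Casselman's criterion \cite{O}, the eigenvalues of every $N_x$ on $\pi(\xi)$ have modulus at most $1$. If $\si$ is not at a vertex then $\ka(\si,x_\si)>0$, so $\pi(\xi)_\si$ contains no critical vector. Now apply Corollary \ref{cor:char}(i).
\end{proof}
The last assertion is analogous to M\oe glin's theorem \cite{M} on the wave front sets of tempered representations of classical groups.

\section{The bound $\ka$ for classical Hecke algebras}
The content of the box in row $i$ and column $j$ of a Young diagram is $c=j-i$. A $K$-type of a product of Weyl groups is distinguished if and only if each of its factors is, because $\om$ is additive.

\subsection{The root datum of $GL_n$}
Take $f_s=1$. For an irreducible representation of a symmetric group, $\om$ is the sum of the contents of its diagram. Let $\la$ be a composition of $n$, and let $F_\la$ be the representation of $S_n$ whose column lengths are the parts of $\la$. By Young's rule, $F_\la$ occurs once in $\Ind_{S_\la}^{S_n}\sgn$ and is the only maximal constituent. The sign character has the smallest possible value of $\om$, so by Lemma \ref{lem:epos} it is distinguished. Hence we can take for $\Sigma$ the set of $K$-types $\si_\la=(S_\la,\sgn)$, with $\la$ a partition of $n$.

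Placing two columns of lengths $k$ and $m$ side by side raises the sum of the contents by $\min(k,m)$. So if $x$ has the coordinate $x_i$ on the $i$-th block of $\la$, then
\begin{equation}\label{eq:kA}
\ka(\si_\la,x)=\sum_{i<j}\min(\la_i,\la_j)\,|x_i-x_j| .
\end{equation}
We choose $x_i=-i$, so that $x$ is dominant and $N_x=\theta_x$. The next proposition is a form of Bernstein's criterion. It shows that Corollary \ref{cor:char}(ii) is sharp in type $\mathrm{A}$.

\begin{prop}\label{prop:A}
Let $\q$ be a prime power. An irreducible Hermitian module $V$ of the Hecke algebra of $GL_n$ is unitary if and only if $m_>(V)=0$ and $m_=(V)=1$.
\end{prop}
\begin{proof}
By Corollary \ref{cor:char} we only need to show that $m_=(V)=1$ if $V$ is irreducible and unitary. By Tadi\'c's classification \cite{T} and by \cite{BM2}, such a module is a product of unitary Speh modules $u$ and of complementary series $u|\cdot|^\nu\times u|\cdot|^{-\nu}$ with $|\nu|<1/2$.

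\emph{Products.} Allow compositions with zero parts. By (\ref{eq:kA}),
\[
\ka(\si_\la,x)\leq\sum_j\binom{j}{2}\la_j,
\]
with equality if and only if $\la$ is weakly decreasing. The right hand side is linear in $\la$. By the geometric lemma, the eigenvalues of $\theta_x$ on $(V\times V')_{\si_\la}$ are the products of those on $V_{\si_\mu}$ and $V'_{\si_{\mu'}}$, taken over all compositions with $\mu+\mu'=\la$. Suppose that $V$ and $V'$ are unitary. Then such a product is critical if and only if $\mu$ and $\mu'$ are partitions and both factors are critical. Hence $m_=(V\times V')=m_=(V)\,m_=(V')$.

\emph{Speh modules.} The restriction of $u$ to the Hecke algebra of $S_n$ is irreducible \cite{BM3}, say equal to $F$. Suppose that $u(\si_\la)$ contains a critical vector $v$. In a Hilbert space, an eigenvector of a contraction with unimodular eigenvalue is also an eigenvector of the adjoint. Hence equality holds in (\ref{eq:contr}) at $v$ for both $w=x$ and $w=-x$. One of these two translations has the form $w'd$ with lengths adding, where $d=w_0w_I$ and $W_I=S_\la$. Since $\ka$ is additive, equality holds for $d$ as well. Now $\ka(\si_\la,d)=\sum_{i<j}\min(\la_i,\la_j)=\om(F_\la)-\om(\sgn)$, whereas (\ref{eq:dd}) shows that $N_d$ multiplies $h(v,v)$ by $\q^{\om(F)-\om(\sgn)}$. So $F=F_\la$. This determines $\la$ and gives $\dim u_{\si_\la}=1$. Thus $m_=(u)=1$.

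\emph{Complementary series.} The logarithms of the moduli of the eigenvalues are affine functions of $\nu$. They satisfy our bounds on the whole open interval $|\nu|<1/2$. So an eigenvalue which is critical for one $\nu$ is critical for all of them, and $m_=$ equals its value $m_=(u)^2=1$ at $\nu=0$.
\end{proof}

\subsection{The root datum of type $\mathrm{C}_n^{(1)}$}
Here $X=\Z^n$. In coordinates $y_1,\dots,y_n$ on $\mathfrak{a}^*$, the reflections in the hyperplanes $y_i\in\Z$, $y_i\pm y_j\in\Z$ and $y_i\in\frac12+\Z$ have independent labels $f_0$, $f_1$ and $f_2$. Assume that $f_1>0$. A finite parabolic subgroup has the form $W(\mathrm{B}_a)\times S_\la\times W(\mathrm{B}_b)$, where the outer factors carry the labels $f_0$ and $f_2$. A distinguished $K$-type of this group has the form $\si=\mu_0\otimes\sgn\otimes\mu_2$, with $\mu_0$ and $\mu_2$ bipartitions.

The constituents of the representation induced from $\mu\otimes\sgn$ on $W(\mathrm{B}_a)\times S_k$ to $W(\mathrm{B}_{a+k})$ arise by adding a vertical strip to each of the two diagrams of $\mu=(\mu^+,\mu^-)$, with $k$ boxes in total. If the sign changes have the label $f$, a box of content $c$ in $\mu^\pm$ contributes $\pm f+2f_1c$ to $\om$. So the number (\ref{eq:e}) equals
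\[
e_f(k,\mu)=f_1\binom{k}{2}+\max\sum_{\text{added boxes}}(\pm f+2f_1c),
\]
with the maximum taken over all such pairs of strips. Counting the hyperplanes in (\ref{eq:kappa}) gives
\begin{align*}
\ka(\si,x)={}&f_1\sum_{i<j}\min(\la_i,\la_j)\bigl(|x_i-x_j|+|x_i+x_j|\bigr)\\
&+\sum_i|x_i|\bigl(e_{f_0}(\la_i,\mu_0)+e_{f_2}(\la_i,\mu_2)\bigr).
\end{align*}

\subsection{Final remarks}\label{sub:final}
\subsubsection{The inequalities alone do not suffice}
Let $\H$ be generated by $N_0$ and $N_1$ with no braid relation and with both labels equal to $\q$. Let $V$ be the two dimensional module on which $N_0N_1$ has eigenvalues $z^{\pm1}$, where $-\q<z<-1$. It is irreducible and Hermitian, and it satisfies condition (i) of Theorem \ref{thm:main}. If $p_i$ is the projection onto the sign eigenline of $N_i$, then
\[
\tr(p_0p_1,V)=\frac{z+2+z^{-1}}{\q+2+\q^{-1}}<0 .
\]
So the invariant form has opposite signs on the two distinguished $K$-types at the vertices.

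Nor is it enough to impose (ii) at the vertices only. Let $V'$ be the outer tensor product of the trivial character of $\H$ with $V$. This $\H\otimes\H$-module satisfies (i) and contains no distinguished $K$-type at a vertex, but it is not unitary. We do not know a general rule for the signs of the critical vectors.

\subsubsection{Crossed products and $p$-adic groups}
Theorem \ref{thm:main} does not assume that $V$ is irreducible. By restriction it therefore applies to Hermitian modules of any twisted crossed product of $\H$ by a group of diagram automorphisms. This covers affine Hecke algebras in which some labels equal $1$, since such an algebra is a crossed product of the Hecke algebra generated by the reflections with $f_t\neq0$. It also covers the Hecke algebras of the types considered in \cite{C2}. By \cite[Theorem 1.1]{C2}, our criterion then characterizes unitarity for the irreducible Hermitian representations in the corresponding Bernstein blocks.

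\section{Appendix: Elementary conjugations}
Let $I\subset J$ be spherical with $|J\setminus I|=1$. The element $d=w_Jw_I$ is called an \emph{elementary conjugation}. It satisfies $d(I)\subset J$ and $\operatorname{Inv}(d)=(R_J\cap R_+)\setminus R_I$. The following factorization is due to Howlett \cite{Ho} and Deodhar \cite{De}. We include a proof in the affine case.

\begin{lem}\label{lem:fact}
Let $I$ be spherical and let $w\in W$ satisfy $w(I)\subset\Fa$.
\begin{enumerate}
\item[(i)] We can write $w=\gamma d_n\cdots d_1$ with $l(\gamma)=0$ and $l(w)=\sum_j l(d_j)$, where $d_j=w_{J_j}w_{I_{j-1}}$ is an elementary conjugation, $I_0=I$ and $I_j=d_j(I_{j-1})$.
\item[(ii)] For any such factorization put $u_j=d_{j-1}\cdots d_1$ and $Z_j=u_j^{-1}A^{J_j}$. Then $Z_1,\dots,Z_n$ are distinct hyperplanes of $A^I$, they form the set $\Zc(I,w)$, and $W_{Z_j}=u_j^{-1}W_{J_j}u_j$.
\end{enumerate}
\end{lem}
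\begin{proof}
(i) We use induction on $l(w)$. If $l(w)>0$, choose $a\in\Fa$ with $wa\in R_-$. Then $a\notin I$, and we put $J=I\cup\{a\}$. Let $p$ be a point of the closed fundamental alcove at which exactly the affine roots in $R_{w(I)}$ vanish. Since $wa$ is negative and does not lie in $R_{w(I)}$, we have $(wa)(p)<0$.

If $W_J$ were infinite, the constant function $1$ would be a combination of the elements of $J$ with a positive coefficient at $a$. Applying $w$ and evaluating at $p$ would give $1<0$. So $J$ is spherical. Every positive root $b\in R_J\setminus R_I$ has a positive coefficient at $a$, and therefore $(wb)(p)<0$. Thus $\operatorname{Inv}(d)\subset\operatorname{Inv}(w)$ for $d=w_Jw_I$, which means that $l(wd^{-1})=l(w)-l(d)$. Now apply the induction hypothesis to $d(I)$ and $wd^{-1}$.

(ii) Since the lengths add, $\operatorname{Inv}(w)$ is the disjoint union of the sets $u_j^{-1}\operatorname{Inv}(d_j)$. The $j$-th of these sets consists of one root from each pair $\pm b$ of affine roots which vanish on $Z_j$ but not on $A^I$. As the sets are disjoint and consist of positive roots, the $Z_j$ are distinct. The remaining statements are immediate.
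\end{proof}

\begin{thebibliography}{BM3}
\bibitem[Ba]{Ba} D. Barbasch, \emph{The unitary spherical spectrum for split classical groups}, J. Inst. Math. Jussieu \textbf{9} (2010).
\bibitem[BC]{BC} D. Barbasch and D. Ciubotaru, \emph{Hermitian forms for affine Hecke algebras}, arXiv:1312.3316.
\bibitem[BCT]{BCT} D. Barbasch, D. Ciubotaru and P. Trapa, \emph{Dirac cohomology for graded affine Hecke algebras}, Acta Math. \textbf{209} (2012).
\bibitem[BM1]{BM1} D. Barbasch and A. Moy, \emph{A unitarity criterion for $p$-adic groups}, Invent. Math. \textbf{98} (1989).
\bibitem[BM2]{BM2} D. Barbasch and A. Moy, \emph{Reduction to real infinitesimal character in affine Hecke algebras}, J. Amer. Math. Soc. \textbf{6} (1993).
\bibitem[BM3]{BM3} D. Barbasch and A. Moy, \emph{Classification of one $K$-type representations}, Trans. Amer. Math. Soc. \textbf{351} (1999).
\bibitem[Be]{Be} J. Bernstein, \emph{$P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$ (non-Archimedean case)}, Lecture Notes in Math. \textbf{1041}, Springer, 1984.
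\bibitem[C1]{C1} D. Ciubotaru, \emph{Generic spherical unitary dual for Chevalley groups over local fields}, arXiv:2608.05767.
\bibitem[C2]{C2} D. Ciubotaru, \emph{Transfer of unitarity to Hecke algebras of Bernstein components}, arXiv:2612.27516.
\bibitem[DO]{DO} P. Delorme and E. Opdam, \emph{Analytic $R$-groups of affine Hecke algebras}, J. Reine Angew. Math. \textbf{658} (2011).
\bibitem[De]{De} V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra \textbf{10} (1982).
\bibitem[G]{G} M. Geck, \emph{On the Kazhdan--Lusztig order on cells and families}, Comment. Math. Helv. \textbf{87} (2012); arXiv:0910.4689.
\bibitem[GI]{GI} M. Geck and L. Iancu, \emph{Ordering Lusztig's families in type $B_n$}, J. Algebraic Combin. \textbf{38} (2013); arXiv:1205.3762.
\bibitem[GP]{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
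\bibitem[Ho]{Ho} R. Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. (2) \textbf{21} (1980).
\bibitem[M]{M} C. M\oe glin, \emph{Front d'onde des repr\'esentations des groupes classiques $p$-adiques}, Amer. J. Math. \textbf{118} (1996).
\bibitem[O]{O} E. Opdam, \emph{On the spectral decomposition of affine Hecke algebras}, J. Inst. Math. Jussieu \textbf{3} (2004).
\bibitem[OS]{OS} A. Ostrowski and H. Schneider, \emph{Some theorems on the inertia of general matrices}, J. Math. Anal. Appl. \textbf{4} (1962).
\bibitem[St]{St} P. Stein, \emph{Some general theorems on iterants}, J. Research Nat. Bur. Standards \textbf{48} (1952).
\bibitem[T]{T} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986).
\end{thebibliography}
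\end{document}
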